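\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{A supermartingale proof of renewal for Hawkes processes with
self-excitation and inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costa, Graham, Marsalle and Tran proved an ergodic theorem, a central limit
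theorem and concentration inequalities for Hawkes processes whose reproduction
function is signed and has bounded support. Their proof controls the renewal
times through a cluster representation, an $M/G/\infty$ queue and the analytic
continuation of a Laplace transform. We replace this chain of arguments by one
explicit supermartingale. It requires only an upper bound on the intensity, and
so applies also to the union of two coupled processes. This gives convergence to
equilibrium, at an exponential rate, without a renewal theorem. The hypotheses
and the constants in the concentration inequalities are unchanged.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The point processes of Hawkes~\cite{hawkes} describe events which trigger further
events, such as earthquakes, market orders or neuronal spikes. The effect of a
point on the later intensity is given by a reproduction function~$h$. For $h\ge0$
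the process is a superposition of Galton--Watson clusters~\cite{HO}, and
Reynaud-Bouret and Roy~\cite{RBR} drew concentration inequalities from this fact.
Negative values of $h$ model inhibition, and destroy the branching structure.

Costa, Graham, Marsalle and Tran~\cite{CGMT} treated signed functions $h$ with
bounded support. They showed that the process starts afresh whenever a sliding
window of fixed length is empty, and deduced limit theorems from the resulting
i.i.d.\ cycles. The hard step is to prove that the length of a cycle has an
exponential moment. For this they compare the process with the one associated with
$h^+$, decompose the latter into clusters, and bound the length of a cluster
using~\cite{RBR}. They then identify the cycles with those of an $M/G/\infty$
queue, and continue analytically a Laplace transform computed by
Tak\'acs~\cite{takacs}. General initial conditions call for a second queueing
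argument, and convergence to equilibrium for a limit theorem on regenerative
processes with spread-out cycles.

We obtain the exponential moment from a single drift inequality. Let $W_t$ be the
excitation which the points of the current window have yet to release, computed
for a slightly enlarged reproduction function. Subcriticality makes $W_t$ drift
downwards when the window holds many points. Adding a large multiple of
$1-e^{-\beta W_t}$ makes the drift negative as soon as the window holds one point,
and the exponential moment follows by stopping when it empties. The same estimate
handles the initial condition and the convergence to equilibrium.

Apart from the basic calculus of point processes, we quote only three facts on
sums of independent variables: the strong law of large numbers, Anscombe's theorem
and Bernstein's inequality. No result of~\cite{CGMT} is used.

\subsection{Definitions and notation}

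\subsubsection*{Point processes}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ with the
usual conditions. For an interval $I$, let $\mathcal N(I)$ be the space of
counting measures on $I$ which are finite on bounded sets. We write $\emptyset$
for the null measure, $|\nu|$ for the mass of $\nu$, and $S_tN=N(\cdot+t)$ for the
shift. An adapted simple point process $N$ has intensity $\Lambda$ on $(0,\infty)$
if $\Lambda\ge0$ is predictable and
$\E\int_0^\infty H\,dN=\E\int_0^\infty H\Lambda\,dt$ for all predictable $H\ge0$.
Finally, $z^\pm=\max(\pm z,0)$.

\subsubsection*{Hawkes processes}

\begin{defi}\label{def:hawkes}
Let $\lambda>0$, let $h:(0,\infty)\to\R$ be measurable, and let $N^0$ be an
$\F_0$-measurable element of $\mathcal N((-\infty,0])$ with law $\m$. A Hawkes
process with these data is a point process $N$ on $\R$ which equals $N^0$ on
$(-\infty,0]$ and has on $(0,\infty)$ the intensity
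\begin{equation}\label{eq:intensity}
\Lambda(t)=\biggl(\lambda+\int_{(-\infty,t)}h(t-s)\,N(ds)\biggr)^+ .
\end{equation}
\end{defi}

The initial law is recorded in the notation $\P_\m$, $\E_\m$, or $\P_\nu$,
$\E_\nu$ if $N^0=\nu$ is deterministic.

\subsection{Main results}

The following hypotheses, which are those of~\cite{CGMT}, hold throughout.

\begin{hyp}\label{hyp}
The supremum $L$ of the support of $h(t)\,dt$ is finite, and
\[
p\triangleq\int_0^\infty h^+(t)\,dt<1\,,\qquad \E_\m\bigl(N^0(-L,0]\bigr)<\infty\,.
\]
\end{hyp}

Changing $h$ on a null set, we suppose that $h=0$ on $[L,\infty)$. We fix a window
length $A\in(0,\infty)$ with $A\ge L$, and study the process
\[
X_t\triangleq(S_tN)|_{(-A,0]}\,,\qquad t\ge0\,.
\]
Note that $\E_\m|X_0|$ may be infinite if $A>L$. The entrance time and the return
time to $\emptyset$ are
\[
\tau_0\triangleq\inf\{t\ge0: X_t=\emptyset\}\,,\qquad
\tau\triangleq\inf\{t>0: N[t-A,t)\ne0,\ X_t=\emptyset\}\,.
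\]
We shall see that $\mu\triangleq\E_\emptyset(\tau)$ is finite, so that
\[
\pi_Af\triangleq\frac1\mu\,\E_\emptyset\biggl(\int_0^\tau f(X_t)\,dt\biggr)
\]
defines a probability measure $\pi_A$ on $\mathcal N((-A,0])$. A real Borel
function $f$ on this space is locally bounded if it is bounded on $\{|\nu|\le n\}$
for each $n$. We set $\bar f_T\triangleq\frac1T\int_0^Tf(X_t)\,dt$.

The next four statements bear the same numbers in~\cite{CGMT}. The rate in
Theorem~\ref{thm:erg}~b) is an addition.

\begin{thm}[Ergodic theorems]\label{thm:erg}
Let Assumption~\ref{hyp} hold.
\begin{enumerate}[\rm a)]
\item If $f$ is locally bounded, and nonnegative or $\pi_A$-integrable, then
$\bar f_T\to\pi_Af$ as $T\to\infty$, $\P_\m$-a.s.
\item The law $\pi_A$ is the unique invariant law of $X$. There are $\alpha>0$,
depending only on $(\lambda,p,A)$, and $C_\m<\infty$ such that, for all $t\ge0$,
\[
\bigl\|\P_\m\bigl((S_tN)|_{[0,\infty)}\in\cdot\bigr)
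-\P_{\pi_A}\bigl(N|_{[0,\infty)}\in\cdot\bigr)\bigr\|_{\mathrm{TV}}
\le C_\m e^{-\alpha t}.
\]
\end{enumerate}
\end{thm}

For locally bounded and $\pi_A$-integrable $f$, let
\[
\tilde f\triangleq f-\pi_Af\,,\qquad I\triangleq\int_0^\tau\tilde f(X_t)\,dt\,,
\qquad\sigma^2(f)\triangleq\frac{\E_\emptyset(I^2)}{\mu}\,.
\]

\begin{thm}[Central limit theorem]\label{thm:clt}
Let Assumption~\ref{hyp} hold. If $f$ is locally bounded and $\pi_A$-integrable,
and $\sigma^2(f)<\infty$, then under $\P_\m$ the variable
$\sqrt T(\bar f_T-\pi_Af)$ converges in law, as $T\to\infty$, to the centered
Gaussian law with variance $\sigma^2(f)$.
\end{thm}

For a centered variable $Y$, define
\[
c^\pm[Y]\triangleq\sup_{k\ge3}
\biggl(\frac{2}{k!}\,\frac{\E((Y^\pm)^k)}{\E(Y^2)}\biggr)^{\frac1{k-2}},
\]
with $c^\pm[0]=0$. Let $c^\pm(f)=c^\pm[I]$ and $c^\pm(\tau)=c^\pm[\tau-\mu]$ under
$\P_\emptyset$, and $c^+(\tau_0)=c^+[\tau_0-\E_\m(\tau_0)]$ under $\P_\m$. Lastly,
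with the convention $e^{-\infty}=0$, set
\[
B(z;v,c)\triangleq\exp\biggl(-\frac{z^2}{8v+4cz}\biggr)\ \text{ if }z>0\,,
\qquad B(z;v,c)\triangleq1\ \text{ if }z\le0\,.
\]

\begin{thm}[Concentration inequalities]\label{thm:conc}
Let Assumption~\ref{hyp} hold, and let $f$ be a Borel function with values in
$[a,b]$, where $r\triangleq b-a\in(0,\infty)$. For $\eps>0$, $T>0$ and
$u\in[0,1)$, put
\[
x=(1-u)T\eps-r\mu\,,\qquad y=uT\eps-2r\,\E_\m(\tau_0)\,.
\]
Then all the constants below are finite, and
\begin{align*}
\P_\m\bigl(|\bar f_T-\pi_Af|\ge\eps\bigr)
&\le\sum_\pm B\bigl(x;\,T\sigma^2(f),\,c^\pm(f)\bigr)\\
&\quad+\sum_\pm B\bigl(x;\,Tr^2\Var_\emptyset(\tau)/\mu,\,rc^\pm(\tau)\bigr)\\
&\quad+B\bigl(y;\,r^2\Var_\m(\tau_0),\,rc^+(\tau_0)\bigr)\,.
\end{align*}
If $X_0=\emptyset$, the last term can be dropped and one may take $u=0$.
\end{thm}

\begin{cor}\label{cor:conc}
In the setting of Theorem~\ref{thm:conc}, there is $\alpha>0$ with
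$\E_\emptyset(e^{\alpha\tau})<\infty$. For any such $\alpha$, let
\[
c=\frac r\alpha\,,\qquad
v=2c^2\Bigl\lfloor\frac T\mu\Bigr\rfloor\E_\emptyset(e^{\alpha\tau})\,e^{\alpha\mu}.
\]
Then $\P_\emptyset(|\bar f_T-\pi_Af|\ge\eps)\le4B(T\eps-r\mu;v,c)$ for all
$T,\eps>0$. For $\eta\in(0,1]$ and $\ell=\log(4/\eta)$, this bound equals $\eta$ at
\[
\eps_\eta=\frac1T\Bigl(r\mu+2c\ell+\sqrt{4c^2\ell^2+8v\ell}\Bigr).
\]
\end{cor}

\begin{rem}
Two points of comparison with~\cite{CGMT} should be noted; numbers refer to its
arXiv version. First, Theorem~1.5 is printed there with no condition on the signs
of $x$ and $y$. Its proof applies Bernstein's inequality at these levels, and so
needs them to be positive. Our convention $B=1$ for $z\le0$ makes this explicit,
and the unrestricted formula is false (Appendix~\ref{app:levels}). Second, the
auxiliary Proposition~3.4 of~\cite{CGMT} gives an explicit range of admissible
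exponents $\alpha$. This range is too large (Appendix~\ref{app:rate}), but it
plays no part in the four statements above. Our exponent is explicit, and we make
no attempt to optimize it.
\end{rem}

\begin{rem}
As in~\cite[Remark~1.8]{CGMT}, one may replace~\eqref{eq:intensity} by
$\Lambda(t)=\phi(\int_{(-\infty,t)}h(t-s)\,N(ds))$. Suppose that $\phi\ge0$ is
measurable, $\phi(0)>0$, and $\phi(z)\le\lambda+a_0z^+$ with $a_0p<1$. The proofs
then hold with $a_0h^+$ in place of $h^+$. The only other change is that the empty
state is left at rate $\phi(0)$, so that one takes $\alpha\le\phi(0)/2$.
\end{rem}

The queueing method was pursued by Graham~\cite{graham} for linear processes with
unbounded memory, and by Cattiaux, Colombani and Costa~\cite{CCC} for the number
of points under inhibition. Davis and Kresin~\cite{DK} obtain Bernstein-type
bounds under a stability condition on $|h|$ rather than $h^+$. Drift arguments in
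the style of Foster, Meyn and Tweedie~\cite{MT} are well known for exponential and
Erlang kernels, for which the state is finite-dimensional~\cite{DLL,DLO}.

The closest precedent for our argument is due to Costa, Maillard and
Muraro~\cite[Section~3.2]{CMM}. For a discrete-time Hawkes process, they use a
linear Lyapunov function whose weights are the tail sums of a slightly enlarged
$h^+$, and $W_t$ is its continuous-time analogue. Their drift is negative outside
a finite set, and they conclude by the general theory of Markov chains. We add a
concave correction, which reduces the exceptional set to $\{\emptyset\}$ and makes
that theory unnecessary. Such corrections are familiar from coupling arguments for
diffusions~\cite{eberle}. Driving two processes by one Poisson measure is the
method of Br\'emaud and Massouli\'e~\cite{BM}. The renewal times, and the cycle
decompositions used in Section~\ref{sec:proofs}, are those of~\cite{CGMT}.

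\section{Hawkes processes}

This section isolates the one property of the intensity on which our estimates
rest, and recalls how the process is built from a Poisson measure.

\subsection{Dominated point processes}

\begin{defi}
A random element $N$ of $\mathcal N(\R)$ is \emph{dominated} if
$N|_{(-\infty,0]}$ is $\F_0$-measurable, $\E N(-L,0]<\infty$, and $N$ has on
$(0,\infty)$ an intensity $\Lambda$ such that
\begin{equation}\label{eq:dom}
\Lambda(t)\le\lambda+\int_{(-\infty,t)}h^+(t-s)\,N(ds)\,,\qquad t>0\,.
\end{equation}
\end{defi}

We use the notation $X_t$ for these processes as well. Under Assumption~\ref{hyp},
a Hawkes process is dominated.

\begin{lem}\label{lem:mean}
If $N$ is dominated, then $(1-p)\,\E N(0,t]\le\lambda t+p\,\E N(-L,0]$ for all
$t>0$.
\end{lem}

\begin{proof}
Let $t_j$ be the minimum of $t$ and the $j$-th positive atom of $N$.
Integrate~\eqref{eq:dom} over $(0,t_j]$. Only the atoms in $(-L,t_j]$ contribute,
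each by at most $p$, so
\[
\E N(0,t_j]\le\lambda t+p\,\E N(-L,0]+p\,\E N(0,t_j]\,.
\]
The last term is finite since $N(0,t_j]\le j$. Subtract it and let $j\to\infty$.
\end{proof}

\subsection{The Poisson equation for the process}

Let $Q$ be an $(\F_t)$-Poisson measure of unit intensity on $(0,\infty)^2$. We use
two standard facts. If $R$ is a finite stopping time, the time-shifted measure
$S_RQ$ has the law of $Q$ and is independent of $\F_R$. If $\Lambda\ge0$ is
predictable and locally integrable, the point process
\[
Q[\Lambda]\triangleq\int\delta_t\,\ind_{\{\theta\le\Lambda(t)\}}\,Q(dt,d\theta)
\]
has intensity $\Lambda$; conversely, a point process with intensity $\Lambda$ has
this form on an enlarged space~\cite[Lemmas~3 and~4]{BM}. Hawkes processes are
therefore the solutions of
\begin{equation}\label{eq:sde}
N=N^0+Q[\Lambda]\,,\qquad\Lambda\text{ given by~\eqref{eq:intensity}}.
\end{equation}
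The usual point-by-point construction, recalled in
Appendix~\ref{app:construction}, gives the following.

\begin{prop}\label{prop:sde}
Equation~\eqref{eq:sde} has a pathwise unique solution in $\mathcal N(\R)$. There
is a measurable map $\Psi$, not depending on $\m$, such that for every finite
stopping time $R$,
\begin{equation}\label{eq:restart}
(S_RN)|_{(-A,\infty)}=\Psi(X_R,S_RQ)\quad\text{a.s.}
\end{equation}
In particular, given $\F_R$, the left side is distributed as $N$ under $\P_{X_R}$.
\end{prop}

\section{Returns to the empty window}

We now prove the main estimate, and use it to cut the path of $X$ into i.i.d.\
cycles.

\subsection{A supermartingale}

\begin{prop}\label{prop:key}
There are $\alpha\in(0,\lambda/2]$ and $M<\infty$, depending only on
$(\lambda,p,A)$, with the following property. If $N$ is dominated, $s\ge0$, and
$\zeta_s\triangleq\inf\{t\ge s:X_t=\emptyset\}$, then
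\[
\E\bigl(e^{\alpha(\zeta_s-s)}\bigr)\le1+M+\E|X_s|\,.
\]
\end{prop}

\begin{proof}
The proof has three steps.

\paragraph{Step 1: The remaining excitation.}
Let $\kappa=(1-p)/(2A)$ and $\bar h=h^++\kappa\ind_{(0,A)}$, so that
$\rho\triangleq\int\bar h=(1+p)/2<1$. With $g(t)=\int_t^\infty\bar h(w)\,dw$, set
\[
W_t=\int_{(-\infty,t]}g(t-u)\,N(du)\,,\qquad
D_t=\int_{(-\infty,t)}\bar h(t-u)\,N(du)\,.
\]
An atom $u\le t$ contributes $\rho-\int_u^t\bar h(w-u)\,dw$ to $W_t$. Hence
\begin{equation}\label{eq:dW}
dW_t=\rho\,N(dt)-D_t\,dt\,.
\end{equation}
Moreover $0\le g\le1$, and $g$ vanishes on $[A,\infty)$. So, if $t>0$ is not an
atom of $N$,
\begin{equation}\label{eq:three}
0\le W_t\le|X_t|\,,\qquad D_t\ge\kappa|X_t|\,,\qquad\Lambda(t)\le\lambda+D_t\,.
\end{equation}
The bounds on $W_t$ hold in fact for all $t\ge0$.

\paragraph{Step 2: The drift inequality.}
Let $\beta=2+\lambda/\kappa$, $\delta=\kappa(1-\rho)/2$,
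$M=(\lambda/\kappa)e^{\beta\lambda/\delta}$, and
\[
\Phi(w)=1+w+M(1-e^{-\beta w})\,,\qquad w\ge0\,.
\]
By~\eqref{eq:dW}, the drift of $\Phi(W_t)$ is
\[
G_t=\Lambda(t)\bigl[\Phi(W_t+\rho)-\Phi(W_t)\bigr]-D_t\,\Phi'(W_t)\,.
\]
Consider a time $t$ which is not an atom, and at which $n=|X_t|\ge1$. Then
$D_t\ge\kappa$, so that $\Lambda(t)\le\lambda+D_t\le(\beta-1)D_t$. Using
$\Phi(w+\rho)-\Phi(w)\le\rho+Me^{-\beta w}$ and~\eqref{eq:three}, we get
\begin{align*}
G_t&\le\bigl(\rho\Lambda(t)-D_t\bigr)+Me^{-\beta W_t}\bigl(\Lambda(t)-\beta D_t\bigr)\\
&\le\lambda-(1-\rho)D_t-Me^{-\beta W_t}D_t\\
&\le\lambda-2\delta n-\kappa Me^{-\beta n}\,.
\end{align*}
If $n\ge\lambda/\delta$ then $\delta n\ge\lambda$, and otherwise
$\kappa Me^{-\beta n}\ge\lambda$. In both cases $G_t\le-\delta n$. On the other
hand $\Phi(W_t)\le(M+2)n$. With $\alpha=\min\{\delta/(M+2),\lambda/2\}$, it
follows that
\begin{equation}\label{eq:drift}
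G_t+\alpha\Phi(W_t)\le0\quad\text{for almost every $t$ such that }X_t\ne\emptyset\,.
\end{equation}

\paragraph{Step 3: Stopping.}
Fix $t\ge s$ and let $R=t\wedge\zeta_s$. By~\eqref{eq:dW} and the chain rule,
\begin{align*}
e^{\alpha(R-s)}\Phi(W_R)=\Phi(W_s)
&+\int_s^Re^{\alpha(u-s)}\bigl(G_u+\alpha\Phi(W_u)\bigr)\,du\\
&+\int_{(s,R]}H_u\,\bigl(N(du)-\Lambda(u)\,du\bigr)\,,
\end{align*}
where $H_u=e^{\alpha(u-s)}[\Phi(W_{u-}+\rho)-\Phi(W_{u-})]$. The first integral is
nonpositive by~\eqref{eq:drift}. The second has mean zero, because $H$ is
predictable and bounded on $(s,t]$, and $\E N(0,t]<\infty$ by
Lemma~\ref{lem:mean}. Since $\Phi\ge1$,
\[
\E\bigl(e^{\alpha(R-s)}\bigr)\le\E\,\Phi(W_s)\le1+M+\E|X_s|\,,
\]
and we conclude by letting $t\to\infty$.
\end{proof}

Since $|X_A|=N(0,A]$ is integrable by Lemma~\ref{lem:mean}, taking $s=A$ gives
\begin{equation}\label{eq:zetaA}
\E\bigl(e^{\alpha\zeta_A}\bigr)<\infty\quad\text{for every dominated process.}
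\end{equation}

\subsection{Renewal at the empty state}

From now on $N$ is the Hawkes process.

\begin{cor}\label{cor:moments}
With $\alpha$ and $M$ as above, $\E_\m(e^{\alpha\tau_0})<\infty$ and
$\E_\emptyset(e^{\alpha\tau})\le2(M+2)$.
\end{cor}

\begin{proof}
The first claim follows from $\tau_0\le\zeta_A$. Under $\P_\emptyset$, the first
atom $U$ is exponential with parameter $\lambda$, and $X_U=\delta_0$. By
Proposition~\ref{prop:sde}, $\tau-U$ is independent of $U$ and distributed as
$\zeta_0$ under $\P_{\delta_0}$. Thus
$\E_\emptyset(e^{\alpha\tau})\le\frac{\lambda}{\lambda-\alpha}(M+2)\le2(M+2)$.
\end{proof}

For $k\ge1$, let $\tau_k$ be the first return to $\emptyset$ after $\tau_{k-1}$,
that is, $\tau_k-\tau_{k-1}$ is the time $\tau$ computed for $S_{\tau_{k-1}}N$.
Apply Proposition~\ref{prop:sde} successively at $\tau_0,\tau_1,\dots$ By
Corollary~\ref{cor:moments} these stopping times are finite, and the cycle
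\[
(X_{\tau_{k-1}+t})_{0\le t<\tau_k-\tau_{k-1}}
\]
is independent of $\F_{\tau_{k-1}}$ and distributed as $(X_t)_{0\le t<\tau}$ under
$\P_\emptyset$. In particular the cycles are i.i.d. Each lasts at least $A$, since
an atom stays that long in the window.

\section{Proof of the main results}\label{sec:proofs}

Let $K_T$ be the number of indices $k\ge1$ with $\tau_k\le T$. The strong law of
large numbers gives $\tau_k/k\to\mu$, and so $K_T/T\to1/\mu$ a.s. If $f$ is
locally bounded, then $t\mapsto f(X_t)$ is bounded on $[0,T]$ for each $T$, since
$|X_t|\le N(-A,T]<\infty$ there.

\subsection*{Proof of Theorem~\ref{thm:erg}~a)}

It suffices to consider $f\ge0$. The strong law applied to the cycles gives
$\frac1k\int_0^{\tau_k}f(X_t)\,dt\to\mu\,\pi_Af\in[0,\infty]$ a.s. For
$T\ge\tau_0$, the integral over $[0,T]$ lies between those over $[0,\tau_{K_T}]$
and $[0,\tau_{K_T+1}]$. Divide by $T$ and use $K_T/T\to1/\mu$.

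\subsection*{Proof of Theorem~\ref{thm:erg}~b)}

Under $\P_\emptyset$ we have $\int_0^T|X_t|\,dt\le A\,N(0,T]$. Part~a), Fatou's
lemma and Lemma~\ref{lem:mean} then give
$\int|\nu|\,\pi_A(d\nu)\le\lambda A/(1-p)$, so $\pi_A$ satisfies
Assumption~\ref{hyp}. Next, let $f$ be bounded and $P_sf(\nu)=\E_\nu f(X_s)$.
Part~a), applied to $P_sf$ and to $f$, and Proposition~\ref{prop:sde} yield
\[
\pi_A(P_sf)=\lim_{T\to\infty}\frac1T\int_0^T\E_\emptyset f(X_{t+s})\,dt=\pi_Af\,.
\]
Hence $\pi_A$ is invariant, and under $\P_{\pi_A}$ the law of
$(S_tN)|_{(-A,\infty)}$ does not depend on $t\ge0$.

Now let $N$ and $N'$ solve~\eqref{eq:sde} with the same $Q$, from initial
conditions $N^0$ and $N'^0$ of laws $\m$ and $\pi_A$. Denote their intensities by
$\Lambda$ and $\Lambda'$, and consider their union
\[
\bar N=N^0+N'^0+Q[\max(\Lambda,\Lambda')]\,.
\]
We have $N\le\bar N$, $N'\le\bar N$ and $\bar N\le N+N'$. Both $\Lambda(t)$ and
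$\Lambda'(t)$ are therefore at most
$\lambda+\int_{(-\infty,t)}h^+(t-s)\,\bar N(ds)$, and $\bar N$ is dominated. Let
$\bar\zeta$ be the time $\zeta_A$ of $\bar N$. At time $\bar\zeta$ the windows of
$N$ and $N'$ are both empty, so by~\eqref{eq:restart} the two processes coincide
on $(\bar\zeta-A,\infty)$. The distance to be estimated is thus at most
\[
\P(\bar\zeta>t)\le\E\bigl(e^{\alpha\bar\zeta}\bigr)e^{-\alpha t},
\]
and the expectation is finite by~\eqref{eq:zetaA}. The same coupling shows that
$P_tf(\nu)\to\pi_Af$ for all $\nu$ and all bounded $f$, whence the uniqueness of
the invariant law.

\subsection*{Proof of Theorem~\ref{thm:clt}}

The variables $I_k=\int_{\tau_{k-1}}^{\tau_k}\tilde f(X_t)\,dt$ are i.i.d.\ and
centered, with variance $\mu\sigma^2(f)$. Anscombe's
theorem~\cite[Theorem~1.3.1]{gut} states that if $(Y_k)$ are i.i.d.\ and centered
with variance $s^2<\infty$, and if the random indices $K_T$ satisfy
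$K_T/T\to c\in(0,\infty)$ in probability, then $T^{-1/2}\sum_{k\le K_T}Y_k$ tends
in law to the centered Gaussian law with variance $cs^2$. Hence
$T^{-1/2}\sum_{k\le K_T}I_k$ has the announced limit.

Let $J_k=\int_{\tau_{k-1}}^{\tau_k}|\tilde f(X_t)|\,dt$. For $T\ge\tau_0$,
\[
\biggl|\int_0^T\tilde f(X_t)\,dt-\sum_{k\le K_T}I_k\biggr|
\le\int_0^{\tau_0}|\tilde f(X_t)|\,dt+J_{K_T+1}\,,
\]
so it is enough to prove that the last term is tight. Fix $z>0$ and let
$\psi(s)=\P_\emptyset(\tau>s,\,J_1>z)$. This function is nonincreasing, and the
$\tau_k$ are at least $A$ apart. Conditioning the $(k+1)$-th cycle on
$\F_{\tau_k}$, we find
\begin{align*}
\P_\m(\tau_0\le T,\,J_{K_T+1}>z)
&=\E_\m\sum_{k\ge0}\ind_{\{\tau_k\le T\}}\psi(T-\tau_k)\\
&\le\sum_{j\ge0}\psi(jA)
\le\E_\emptyset\bigl((1+\tau/A)\ind_{\{J_1>z\}}\bigr)\,.
\end{align*}
The right side does not depend on $T$, and tends to $0$ as $z\to\infty$.

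\subsection*{Proof of Theorem~\ref{thm:conc}}

For $\gamma>0$ we have
\begin{equation}\label{eq:moments}
\E|Y|^k\le k!\,\gamma^{-k}\,\E\bigl(e^{\gamma|Y|}\bigr)\,,\qquad k\ge1\,.
\end{equation}
Since $|I|\le r\tau$, the constants are finite by Corollary~\ref{cor:moments}.

We use Bernstein's inequality~\cite[Corollary~2.10]{massart} in the following
form. If $Y_1,\dots,Y_n$ are independent and centered, with $\sum_i\E(Y_i^2)\le v$
and $\sum_i\E((Y_i^+)^k)\le\frac{k!}2vc^{k-2}$ for all $k\ge3$, then
\begin{equation}\label{eq:bernstein}
\P\Bigl(\sum_iY_i\ge z/2\Bigr)\le B(z;v,c)\,.
\end{equation}
For $n$ copies of a centered variable $Y$, the conditions hold with $c=c^+[Y]$ and
any $v\ge n\,\E(Y^2)$.

Let $n=\lfloor T/\mu\rfloor$ and
\[
\Sigma=\sum_{k=1}^nI_k\,,\qquad\Sigma'=\sum_{k=1}^nr(\tau_k-\tau_{k-1}-\mu)\,.
\]
Split $\int_0^T\tilde f(X_t)\,dt$ at $\tau_0$ and $\tau_n$; the last piece is an
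oriented integral if $\tau_n>T$. As $|\tilde f|\le r$ and
$r|T-\tau_n|\le r\tau_0+|\Sigma'|+r\mu$, we obtain
\[
T\,|\bar f_T-\pi_Af|\le|\Sigma|+|\Sigma'|+2r\tau_0+r\mu\,.
\]
Now $x+y=T\eps-r\mu-2r\,\E_\m(\tau_0)$. Therefore
\begin{multline}\label{eq:union}
\P_\m\bigl(|\bar f_T-\pi_Af|\ge\eps\bigr)
\le\P_\m(|\Sigma|\ge x/2)+\P_\m(|\Sigma'|\ge x/2)\\
+\P_\m\bigl(r(\tau_0-\E_\m(\tau_0))>y/2\bigr)\,.
\end{multline}
Apply~\eqref{eq:bernstein} to $\pm\Sigma$ with $v=T\sigma^2(f)$, to $\pm\Sigma'$
with $v=Tr^2\Var_\emptyset(\tau)/\mu$, and to the single variable
$r(\tau_0-\E_\m(\tau_0))$ with $v=r^2\Var_\m(\tau_0)$. Since
$c^\pm[rY]=rc^\pm[Y]$, this gives the five terms of the statement. If
$X_0=\emptyset$, then $\tau_0=0$ and $y\ge0$, so the last probability
in~\eqref{eq:union} vanishes, also for $u=0$.

\subsection*{Proof of Corollary~\ref{cor:conc}}

The existence of $\alpha$ is part of Corollary~\ref{cor:moments}. Both $|I|$ and
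$r|\tau-\mu|$ are at most $r(\tau+\mu)$, and by~\eqref{eq:moments}
\[
n\,\E_\emptyset\bigl(r^k(\tau+\mu)^k\bigr)
\le n\,k!\,c^k\,\E_\emptyset(e^{\alpha\tau})\,e^{\alpha\mu}
=\frac{k!}2\,v\,c^{k-2},\qquad k\ge2\,.
\]
Thus~\eqref{eq:bernstein} holds for $\pm\Sigma$ and $\pm\Sigma'$ with these values
of $v$ and $c$, and~\eqref{eq:union} with $u=0$ gives the bound. Finally,
$T\eps_\eta-r\mu$ is the positive root of $z^2=\ell(8v+4cz)$.

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:sde}}\label{app:construction}

Start from $U_0=0$ and $N^{(0)}=N^0$. Given $U_j$ and $N^{(j)}$, let
$\Lambda^{(j)}$ be defined by~\eqref{eq:intensity} with $N^{(j)}$ in place of $N$.
This function is $\F_{U_j}$-measurable. It is locally integrable, since only
finitely many atoms contribute to it and $h^+$ is integrable, and it equals
$\lambda$ after time $U_j+L$. Hence $Q$ has a.s.\ a first atom $(t,\theta)$ with
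$t>U_j$ and $\theta\le\Lambda^{(j)}(t)$. Call its abscissa $U_{j+1}$, and set
$N^{(j+1)}=N^{(j)}+\delta_{U_{j+1}}$.

The process $N^{(j)}$ has intensity $\Lambda^{(j)}\ind_{(0,U_j]}$, so it is
dominated. By Lemma~\ref{lem:mean}, $j\,\P(U_j\le t)\le\E N^{(j)}(0,t]$ is bounded
in $j$ for each $t$. Thus $U_j\to\infty$ a.s., and
$N^0+\sum_{j\ge1}\delta_{U_j}$ solves~\eqref{eq:sde}. By induction on $j$, the
$j$-th positive atom of any solution is $U_j$, which proves uniqueness.

Since $h=0$ on $[A,\infty)$, the recursion involves $N^0$ only through $X_0$. It
therefore expresses $N|_{(-A,\infty)}$ as $\Psi(X_0,Q)$ for a measurable map
$\Psi$. The shifted process $S_RN$ solves~\eqref{eq:sde} with $S_RQ$ in place of
$Q$ and initial condition $(S_RN)|_{(-\infty,0]}$. So it is produced by the same
recursion, which is~\eqref{eq:restart}.

\subsection{The signs of the levels in Theorem~\ref{thm:conc}}\label{app:levels}

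Neither this subsection nor the next is needed for the proofs. We first show that
Theorem~\ref{thm:conc} fails if the exponential formula for $B$ is used at
negative levels. Take
\[
A=1,\quad h=-\lambda\ind_{(0,1)},\quad N^0=\emptyset,\quad
f=\ind_{\{\emptyset\}},\quad r=1,\quad u=0,\quad T=\lambda=12.
\]
Then $\tau-1$ is exponential with parameter $\lambda$, so $\mu=1+1/\lambda$,
$\pi_Af=1/(\lambda+1)$ and $I=(\tau-\mu)/\mu$. It follows that
\[
\Var_\emptyset(\tau)=\frac1{\lambda^2}\,,\quad
\sigma^2(f)=\frac1{\lambda^2\mu^3}\,,\quad
c^\pm(\tau)\le\frac1\lambda\,,\quad c^\pm(f)\le\frac1{\lambda\mu}\,.
\]
As $\eps\to0$ we have $x\to-\mu$. Since $\mu^3<2$, the four denominators $8v+4cx$
have limits in $(0,8/\lambda]$, and the limit of the bound is at most
$4e^{-\lambda/8}<1$.

However, the time spent at $\emptyset$ during $[0,T]$ is either an integer or one
of the partial sums of a sequence of independent exponential variables. It
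therefore differs a.s.\ from $T\pi_Af=12/13$, and
$\P_\emptyset(|\bar f_T-\pi_Af|\ge\eps)\to1$.

\subsection{The range of exponents}\label{app:rate}

Proposition~3.4 of~\cite{CGMT} asserts, for $h\ge0$ in particular, that
$\E_\emptyset(e^{\alpha\tau})<\infty$ whenever $\alpha<\min(\lambda,\gamma^+)$,
where $\gamma^+=(p-\log p-1)/L$. Fix $h\ge0$ with $0<p<1$, and $A\ge L$. Then $N$
contains the Poisson process $Q[\lambda]$. If the latter has a point in each of
the intervals $((j-1)A/2,\,jA/2]$ for $1\le j\le n$, then $\tau>nA/2$. Hence
\[
\E_\emptyset(e^{\alpha\tau})\ge\Bigl(e^{\alpha A/2}\bigl(1-e^{-\lambda A/2}\bigr)\Bigr)^n
\qquad\text{for all }n\ge1 .
\]
For $\alpha=\gamma^+/2$ and $\lambda$ large, the right side tends to infinity with
$n$, although $\alpha<\min(\lambda,\gamma^+)$. An admissible exponent must thus
tend to $0$ as $\lambda\to\infty$, as ours does.

{\footnotesize
\begin{thebibliography}{99}

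\bibitem{BM} P.~Br\'emaud and L.~Massouli\'e.
Stability of nonlinear Hawkes processes.
\emph{Ann. Probab.}, 24:1563--1588, 1996.

\bibitem{CCC} P.~Cattiaux, L.~Colombani and M.~Costa.
Limit theorems for Hawkes processes including inhibition.
\emph{Stochastic Process. Appl.}, 149:404--426, 2022. arXiv:2109.07126.

\bibitem{CGMT} M.~Costa, C.~Graham, L.~Marsalle and V.~C.~Tran.
Renewal in Hawkes processes with self-excitation and inhibition.
\emph{Adv. in Appl. Probab.}, 52:879--915, 2020. arXiv:1801.04645.

\bibitem{CMM} M.~Costa, P.~Maillard and A.~Muraro.
Stability of discrete-time Hawkes process with inhibition: towards a general
condition. arXiv:2409.01660, 2024.

\bibitem{DK} L.~Davis and C.~Kresin.
Optimal estimating equations for compact-memory Hawkes processes.
arXiv:2606.22730, 2026.

\bibitem{DLL} C.~Dion, S.~Lemler and E.~L\"ocherbach.
Exponential ergodicity for diffusions with jumps driven by a Hawkes process.
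arXiv:1904.06051, 2019.

\bibitem{DLO} A.~Duarte, E.~L\"ocherbach and G.~Ost.
Stability, convergence to equilibrium and simulation of non-linear Hawkes
processes with memory kernels given by the sum of Erlang kernels.
\emph{ESAIM Probab. Stat.}, 23:770--796, 2019.

\bibitem{eberle} A.~Eberle.
Reflection couplings and contraction rates for diffusions.
\emph{Probab. Theory Related Fields}, 166:851--886, 2016.

\bibitem{graham} C.~Graham.
Regenerative properties of the linear Hawkes process with unbounded memory.
\emph{Ann. Appl. Probab.}, 31:2844--2863, 2021. arXiv:1905.11053.

\bibitem{gut} A.~Gut.
\emph{Stopped Random Walks}. Second edition, Springer, 2009.

\bibitem{hawkes} A.~G.~Hawkes.
Spectra of some self-exciting and mutually exciting point processes.
\emph{Biometrika}, 58:83--90, 1971.

\bibitem{HO} A.~G.~Hawkes and D.~Oakes.
A cluster process representation of a self-exciting process.
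\emph{J. Appl. Probab.}, 11:493--503, 1974.

\bibitem{massart} P.~Massart.
\emph{Concentration Inequalities and Model Selection}.
Lecture Notes in Mathematics 1896, Springer, 2007.

\bibitem{MT} S.~Meyn and R.~L.~Tweedie.
\emph{Markov Chains and Stochastic Stability}.
Second edition, Cambridge University Press, 2009.

\bibitem{RBR} P.~Reynaud-Bouret and E.~Roy.
Some non asymptotic tail estimates for Hawkes processes.
\emph{Bull. Belg. Math. Soc. Simon Stevin}, 13:883--896, 2006.

\bibitem{takacs} L.~Tak\'acs.
\emph{Introduction to the Theory of Queues}. Oxford University Press, 1962.

\end{thebibliography}
}
\end{document}
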